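\documentclass[amsmath,amssymb,pra]{revtex4}
\usepackage{bm}
\newcommand{\TE}{\text{TE}}
\newcommand{\TM}{\text{TM}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bG}{\bm{\Gamma}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title{Casimir interaction between a large sphere and a grating:\\ curvature correction and exact bound on the lateral force}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain two analytical results for the Casimir interaction between a sphere of radius $R$ and a grating at distance $d$, for nonmagnetic materials and an arbitrary grating profile. First, we prove that at large $R$ the contribution of the nonzero Matsubara frequencies equals the proximity force approximation (PFA) plus an explicit term independent of $R$, with a remainder $O(1/R)$. This term requires only the grating reflection matrix and the Fresnel coefficients of the sphere material. For the zero-frequency contribution of a Drude sphere we prove the PFA to leading order. The relative correction $\beta d/R$ reduces to the known value for a flat mirror. For an ideal wire grid, $\beta\simeq-0.41\ln(\hbar c/k_BTd)$ grows without bound at low temperature. Second, we prove for every radius, distance and temperature that the harmonic of wavenumber $G$ of the lateral force is suppressed by $\exp[-G\sqrt{d(2R+d)}]$, with a prefactor controlled by the sphere-mirror energy. A dilute lamellar grating attains this exponent.
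\end{abstract}

\maketitle

\section{Introduction}

Patterning a surface is one of the few practical ways of controlling the Casimir force. Gratings change the normal force in a strongly non-additive way \cite{Chan,Intravaia}, and they exert lateral forces on nearby particles \cite{Dalvit}. The normal force is usually measured with a sphere whose radius $R$ is hundreds of times the distance $d$. The data are then compared with a plane-grating calculation, the curvature being included through the proximity force approximation (PFA).

For a sphere facing a flat plate this step is well understood. The PFA is the leading term of the scattering formula at large $R$ \cite{Spreng}. Its first correction follows from multipole asymptotics \cite{Teo11,Teo13}, from the derivative expansion \cite{Fosco,Bimonte12}, or from a plane-wave saddle-point method \cite{Henning19}. These calculations take the plate to be flat or gently curved, which excludes a grating with deep grooves and sharp edges.

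The exact sphere-grating energy was derived by Messina, Maia Neto, Guizal and Antezza \cite{Messina}, who evaluated it for $d/R\geq0.2$. They found that a grating makes the PFA less accurate, and that small spheres feel a lateral force. Bao and Shi \cite{Bao} computed this force down to $d/R=0.04$, keeping one round trip, and fitted a correction factor to the PFA. Experiments have $d/R<10^{-2}$, and the validity of the PFA in that range was left open in Ref.~\cite{Intravaia}, where theory and data disagree. To our knowledge, neither the curvature correction for a diffracting surface nor a general law for the disappearance of the lateral force has been obtained.

Here we address both questions, to all orders in the grating profile and in the number of round trips. Equation~\eqref{main} gives the first correction to the PFA for the nonzero Matsubara frequencies, with a remainder estimate. Equation~\eqref{lateral} bounds the lateral dependence of the full energy at any radius. The first result combines the plane-wave description of Refs.~\cite{Spreng,Henning19} with the idea behind the derivative expansion \cite{Fosco,Bimonte12}, whose validity we prove in the present setting. The second uses reflection positivity \cite{Kenneth,Bachas} and an exact identity that turns an imaginary displacement of the sphere into a change of distance.

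Section~\ref{SecDef} fixes the notation and Sec.~\ref{SecScatt} describes the reflection operators. The results are stated and discussed in Sec.~\ref{SecRes}, and Sec.~\ref{SecConcl} concludes. The proofs are collected in the Appendix.

\section{Physical system and definitions}\label{SecDef}

We set $\hbar=c=1$. The grating lies in $z<0$, has period $D$ along $x$ and is invariant along $y$. Its profile is otherwise arbitrary. The sphere is homogeneous, with permittivity $\varepsilon$ and center $(x_S,0,L)$, where $L=R+d$. Both bodies are nonmagnetic. At each imaginary frequency $i\xi$ with $\xi>0$ their susceptibility $\chi$ is bounded and nonnegative, and it decreases with $\xi$. This covers dielectrics as well as Drude and plasma metals.

The free energy is \cite{Kenneth}
\begin{equation}\label{free}
\F=k_BT{\sum_n}'\Phi(\xi_n),\qquad \Phi=\log\det(1-T_S\mathcal{G}T_G\mathcal{G}),\qquad \xi_n=2\pi nk_BT.
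\end{equation}
The $n=0$ term has weight $1/2$ and is defined by the limit $\xi\to0$. At $T=0$ the sum becomes $\int_0^\infty d\xi/2\pi$. The operator $\mathcal{G}=\xi^2(\nabla\times\nabla\times{}+\xi^2)^{-1}$ is positive, and $T_S$ and $T_G$ are the inverses of $\chi^{-1}+\mathcal{G}$ restricted to the sphere and to the grating.

A plane wave decaying upwards has wavevector $\bK=(\bk,i\kappa)$, with $\kappa=\sqrt{\xi^2+k^2}$. We label its polarization by a two-component vector $\bm\varphi$, through the $3\times2$ matrix
\begin{equation}
\mathsf{e}(\bk)\bm\varphi=\Bigl(\bm\varphi+\frac{\bk\,(\bk\cdot\bm\varphi)}{\xi(\kappa+\xi)},\ \frac{i\,\bk\cdot\bm\varphi}{\xi}\Bigr).
\end{equation}
The choices $\bm\varphi\perp\bk$ and $\bm\varphi\parallel\bk$ give TE and TM waves, and the parametrization is smooth at $\bk=0$. For $z>0$ let
\begin{equation}
(\mathcal{A}_+\bm\varphi)(\mathbf{r})=\int\frac{d^2\bk}{(2\pi)^2}\frac{\xi}{\sqrt{2\kappa}}\,\mathsf{e}(\bk)\bm\varphi(\bk)\,e^{i\bK\cdot\mathbf{r}},
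\end{equation}
and let $\mathcal{A}_-\bm\varphi$ be its mirror image in $z<0$. Since $\mathsf{e}\mathsf{e}^T=1+\bK\bK^T/\xi^2$, the Weyl expansion shows that the block of $\mathcal{G}$ leading from $z<0$ to $z>0$ is $\mathcal{A}_+\mathcal{A}_-^\dagger$. Hence
\begin{equation}\label{SG}
\Phi=\log\det(1-S\Gamma),\qquad S=\mathcal{A}_+^\dagger T_S\mathcal{A}_+,\qquad \Gamma=\mathcal{A}_-^\dagger T_G\mathcal{A}_-.
\end{equation}
This is the formula of Ref.~\cite{Messina}, with amplitudes rescaled by $\sqrt\kappa$ and translation factors absorbed in $S$. The signs are such that a perfect mirror at $z=0$ has $\Gamma=1$. The advantage of this normalization is that (Appendix~\ref{AppPos})
\begin{equation}\label{pos}
0\leq\Gamma\leq1,\qquad 0\leq S\leq e^{-2\xi d}.
\end{equation}

\section{Scattering matrices}\label{SecScatt}

\subsection{Grating scattering matrix}

The grating couples only the wavevectors $\bq+G_m\hat\bx$, where $G_m=2\pi m/D$. It is therefore described by a matrix $\Gamma(\bq)$ acting on diffraction orders and polarizations. Functions of $\bk$ or of $(\bk,\bk')$ act on this space as matrices diagonal in $m$, with $G_m\hat\bx$ added to each argument. We write
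\begin{equation}
\langle M\rangle=\int_{-\pi/D}^{\pi/D}\frac{dq_x}{2\pi}\int_{-\infty}^{\infty}\frac{dq_y}{2\pi}\,\tr M(\bq).
\end{equation}
The $\bq$ derivatives of $\Gamma(\bq)$ of each order are bounded in norm, uniformly in $\bq$ and in $\xi\geq\xi_1$ (Appendix~\ref{AppPos}). This property and Eq.~\eqref{pos} are all that we use about the grating.

\subsection{Sphere scattering matrix}

For two wavevectors $\bk$ and $\bk'$ define
\begin{equation}
\bp=\bk-\bk',\qquad \nu=\kappa+\kappa',\qquad Q=\sqrt{\nu^2-p^2}\geq2\xi,\qquad w=\frac{k_x+ik_y}{\kappa+\xi}.
\end{equation}
Let $\mathbf{n}$ be the unit vector along $w+w'$, and let $\mathsf{O}(\theta)$ be the plane rotation by $\theta=\arg(1+w\bar w')$. The exact kernel of $S$, with respect to $d^2\bk'/(2\pi)^2$, is
\begin{align}
S(\bk,\bk')&=\frac{\pi R}{\sqrt{\kappa\kappa'}}\,e^{-ip_xx_S-\nu d-R(\nu-Q)}\,\rho(\bk,\bk'),\label{Skernel}\\
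\rho(\bk,\bk')&=\mathsf{O}(\theta)\bigl[\rho_\TM\,\mathbf{n}\mathbf{n}^T+\rho_\TE\,(1-\mathbf{n}\mathbf{n}^T)\bigr]\mathsf{O}(\theta).\label{rho}
\end{align}
Here $\frac12\xi Re^{RQ}\rho_\alpha$, with $\alpha=\TE,\TM$, are the two Mie amplitudes up to sign. For large $R$,
\begin{equation}\label{Mie}
\rho_\alpha=r_\alpha(Q/2)+R^{-1}r^{(1)}_\alpha(Q/2)+O(R^{-2}),
\end{equation}
where the constant in the remainder grows at most polynomially with $Q$, uniformly in $\xi\geq\xi_1$. The leading terms are the Fresnel coefficients
\begin{equation}
r_\TE(\kappa)=\frac{\kappa_1-\kappa}{\kappa_1+\kappa},\qquad r_\TM(\kappa)=\frac{\varepsilon\kappa-\kappa_1}{\varepsilon\kappa+\kappa_1},\qquad \kappa_1=\sqrt{\kappa^2+(\varepsilon-1)\xi^2}.
\end{equation}
With $k^2=\kappa^2-\xi^2$, and $\bar\alpha$ denoting the other polarization, the corrections are
\begin{gather}
r^{(1)}_\alpha(\kappa)=\frac{k^2}{4\kappa^2}\partial_\kappa^2(\kappa r_\alpha)+\frac{\xi^2}{2\kappa^3}\partial_\kappa(\kappa r_\alpha)-\frac{r_\alpha}{\kappa}+\frac{\xi^2(r_{\bar\alpha}-r_\alpha)}{2\kappa k^2}+c_\alpha,\label{r1}\\
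c_\TE=\frac{\kappa k^2(\kappa_1^{-2}-\kappa^{-2})}{(\kappa+\kappa_1)^2},\qquad
c_\TM=\frac{\varepsilon\kappa k^2(\varepsilon\kappa^{-2}-\kappa_1^{-2})}{(\varepsilon\kappa+\kappa_1)^2}.\label{calpha}
\end{gather}
Expansions of this kind are classical \cite{Nussenzveig}. We derive this one in Appendix~\ref{AppMie} because we need the uniform remainder.

The derivation also covers a perfect conductor. In that case $r_\alpha=1$, $r^{(1)}_\TM=-\xi^2/2\kappa^3$ and $r^{(1)}_\TE=\xi^2/2\kappa^3-1/\kappa$, in agreement with Ref.~\cite{Henning19}. To first order in $\varepsilon-1$, Eq.~\eqref{r1} gives $r^{(1)}_\alpha=-r_\alpha/2\kappa$, as the Born approximation requires.

We denote by $\rho^{(0)}$ and $\rho^{(1)}$ the matrices \eqref{rho} built from $r_\alpha(Q/2)$ and $r_\alpha^{(1)}(Q/2)$, and by $r$ and $r^{(1)}$ their values at $\bk=\bk'$.

\subsection{Round-trip scattering matrix}

Our results involve the auxiliary problem in which the sphere is replaced by a half space of the same material at distance $z$. We define
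\begin{equation}
s_z=r\,e^{-2\kappa z},\qquad E(z)=\langle\log(1-s_z\Gamma)\rangle,\qquad N_z=\Gamma(1-s_z\Gamma)^{-1}.
\end{equation}
The Matsubara sum of $E$ is the plane-grating free energy per unit area, and $N_z$ sums all round trips in that cavity. A ripple of wavevector $\bp$ on the half space probes the cavity through
\begin{gather}
J(\bp,z)=-\tfrac12\bigl\langle V(\bq_+,\bq_-)\,N_z(\bq_-)\,V(\bq_-,\bq_+)\,N_z(\bq_+)\bigr\rangle,\qquad \bq_\pm=\bq\pm\bp/2,\label{J}\\
V(\bk,\bk')=\frac{\nu Q\,e^{-\nu z}}{2\sqrt{\kappa\kappa'}}\,\rho^{(0)}(\bk,\bk').
\end{gather}

\section{Analytical results}\label{SecRes}

\subsection{Casimir energy for a large sphere}

Let $\F_>$ be the part of Eq.~\eqref{free} with $n\geq1$. We prove in Appendices~\ref{AppExp} and \ref{AppCoef} that, for a fixed grating and fixed $d,T>0$, as $R\to\infty$,
\begin{equation}\label{main}
\F_>=2\pi k_BT\sum_{n\geq1}\int_d^\infty dz\,\bigl[R\,E(z)+(z-d)A(z)+B(z)\bigr]+O(1/R)
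\end{equation}
uniformly in $x_S$, where
\begin{equation}\label{AB}
A(z)=\tfrac12\nabla_\bp^2J(\bp,z)\big|_{\bp=0}-E(z)-\langle s_zN_z\rangle,\qquad
B(z)=-\langle r^{(1)}e^{-2\kappa z}N_z\rangle.
\end{equation}
The expansion may be differentiated in $d$. In particular, the force gradient is determined by
\begin{equation}\label{gradient}
\partial_d^2\F_>=2\pi k_BT\sum_{n\geq1}\bigl[-R\,E'(d)+A(d)-B'(d)\bigr]+O(1/R).
\end{equation}
This involves the plane-grating problem only at the actual distance. No multipole sum remains, so the cost of evaluating it does not grow with $R$.

The zero-frequency term needs a separate treatment, as it does for a plane \cite{Bimonte17,Henning21}. For a Drude sphere and any grating we prove in Appendix~\ref{AppZero} that
\begin{equation}\label{static}
\Phi(0)=2\pi R\int_d^\infty dz\,E(z)\big|_{\xi=0}+o(R).
\end{equation}
We have not determined the next term of Eq.~\eqref{static}. At $\xi=0$ the matrix $\Gamma(\bq)$ is not smooth at $\bq=0$, and logarithms of $R/d$ occur even for a plane \cite{BimonteEmig}.

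\subsubsection{Comparison with the proximity force approximation}

The terms proportional to $R$ in Eqs.~\eqref{main} and \eqref{static} form the ``single PFA'' of Ref.~\cite{Messina}, with the upper limit $d+R$ sent to infinity. For a Drude sphere, that approximation is thus asymptotically exact for the total free energy, whatever the grating. To discuss the correction we write
\begin{equation}
\F_>=\F_>^{\rm PFA}\bigl[1+\beta\,d/R+O(R^{-2})\bigr].
\end{equation}

As a check, take a perfectly conducting sphere and a perfect mirror. With $b=(e^{2\kappa z}-1)^{-1}$,
\begin{equation}\label{Jmirror}
J=-\int\frac{d^2\bk}{(2\pi)^2}\frac{\nu^2Q^2}{4\kappa\kappa'}\,b(\kappa)b(\kappa').
\end{equation}
For $T\to0$ the frequency sum and the $\bk$ integral become $(4\pi^2)^{-1}\int\kappa^2d\kappa$, with $k^2/\kappa^2$ averaging to $2/3$. Expanding in $\bp$ and integrating by parts, we get
\begin{equation}
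\int_0^\infty\frac{d\xi}{2\pi}\,\tfrac12\nabla^2_\bp J\big|_{\bp=0}=\frac{1}{2\pi^2}\int_0^\infty d\kappa\,\Bigl[\tfrac23\kappa^4(\partial_\kappa b)^2-\kappa^2b^2\Bigr]=\frac{\zeta(2)+3\zeta(3)-4\zeta(4)}{24\pi^2z^3}.
\end{equation}
The frequency integrals of $E$, $\langle s_zN_z\rangle$ and $B$ are $-\zeta(4)/8\pi^2z^3$, $\zeta(3)/8\pi^2z^3$ and $\zeta(2)/16\pi^2z^2$. Hence $A$ contributes $1/3-5/\pi^2$ to $\beta$, and $B$ contributes $-15/\pi^2$. The sum is the known value $1/3-20/\pi^2$ \cite{Teo11,Bimonte12}, and the two parts agree with Ref.~\cite{Henning19}.

\subsubsection{Ideal wire grid}

Now replace the mirror by the idealized limit of a fine metallic grid, namely a sheet that conducts perfectly along $y$ and not at all along $x$. Then $\Gamma(\bk)$ is the projector on
\begin{equation}
\mathbf{v}=\xi\,\mathsf{e}^T\hat{\mathbf{y}}=\xi\hat{\mathbf{y}}+\frac{k_y\bk}{\kappa+\xi},\qquad v^2=\xi^2+k_y^2,
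\end{equation}
and it has the two properties required in Sec.~\ref{SecScatt}. The quantities $E$ and $\langle s_zN_z\rangle$ take half their mirror values. The integrand of Eq.~\eqref{Jmirror} is multiplied by one half of
\begin{equation}
\frac{[\mathbf{v}\cdot\mathsf{O}(2\theta)\mathbf{v}']^2}{v^2v'^2}=\frac{(\xi^2+k_yk_y'+2\xi^2p_y^2/Q^2)^2}{v^2v'^2}=1-\frac{\xi^2k_x^2\,p_y^2}{\kappa^2(\xi^2+k_y^2)^2}+O(p^3).
\end{equation}
Consequently
\begin{equation}
A-\tfrac12A_{\rm mirror}=2\int\frac{d^2\bk}{(2\pi)^2}\frac{\xi^2k_x^2\,b^2}{(\xi^2+k_y^2)^2}=\frac{\zeta(2)-\zeta(3)}{8\pi\xi z^3}\bigl[1+O(\xi z)\bigr].
\end{equation}
The last form holds for $\xi z\ll1$ and follows from $\int dk_y\,\xi^2/(\xi^2+k_y^2)^2=\pi/2\xi$.

This term adds $[\zeta(2)-\zeta(3)]/8\xi d$ to $\Phi$ at small $\xi$. All other contributions are integrable at $\xi=0$, and all decay exponentially for $\xi d\gg1$. We sum over $n\geq1$ and divide by $\F_>^{\rm PFA}\to-\zeta(4)R/16\pi d^2$. Restoring $\hbar$ and $c$,
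\begin{equation}\label{grid}
\beta=-\frac{\zeta(2)-\zeta(3)}{\zeta(4)}\ln\frac{\hbar c}{k_BTd}+O(1),\qquad T\to0,
\end{equation}
where the ratio of zeta values is about $0.41$ and the limit $R\to\infty$ is taken first.

The loss of accuracy of the PFA observed in Ref.~\cite{Messina} can therefore persist at large radius. No bound on $\beta$ holds uniformly over all admissible $\Gamma$ and all temperatures. The origin of the growth is the rapid rotation of the reflected polarization with $k_y$ at low frequency, which makes the cavity sensitive to a small tilt of the upper surface.

\subsection{Lateral Casimir force}

We now let $R$, $d$ and $T\geq0$ be arbitrary and keep all frequencies. Write $\F=\sum_m\F_me^{iG_mx_S}$, and let $\F_{SM}(d)$ be the free energy of the same sphere at distance $d$ from a perfect mirror. The relevant length is
\begin{equation}
a=\sqrt{L^2-R^2}=\sqrt{d(2R+d)}.
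\end{equation}
We prove in Appendix~\ref{AppLat} that, for every grating and every $0<Y<a$,
\begin{equation}\label{lateral}
|\F_m|\leq e^{-|G_m|Y}\,|\F_{SM}(d_Y)|,\qquad d_Y=\sqrt{L^2-Y^2}-R.
\end{equation}
Summing over $m$, the lateral force $F_x=-\partial\F/\partial x_S$ satisfies
\begin{equation}
|F_x|\leq\frac{\pi\,|\F_{SM}(d_Y)|}{D\sinh^2(\pi Y/D)}.
\end{equation}
If $|G_m|a>1$ we may choose $Y=a-1/|G_m|$, for which $d_Y\geq a/(2L|G_m|)$. Since $|\F_{SM}|$ decreases with distance,
\begin{equation}\label{lateral2}
|\F_m|\leq e^{1-|G_m|a}\,\Bigl|\F_{SM}\Bigl(\frac{a}{2L|G_m|}\Bigr)\Bigr|.
\end{equation}
The last factor grows only as a power when its argument decreases \cite{Spreng}.

The exponent in Eq.~\eqref{lateral2} is attained. Consider the static term for a Drude sphere and a lamellar grating of depth $h$ and filling factor $f$, to first order in the grating susceptibility $\chi$. Then $\Phi(0)=-\chi\int U\,d^3\mathbf{r}$ over the grating, where at distance $\varrho$ from the sphere center
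\begin{equation}
U=\sum_{\ell\geq1}\frac{(\ell+1)(2\ell+1)R^{2\ell+1}}{4\pi\varrho^{2\ell+4}}=\frac{R}{4\pi}\Bigl[\frac{4R^2}{(\varrho^2-R^2)^3}+\frac1{(\varrho^2-R^2)^2}-\frac1{\varrho^4}\Bigr].
\end{equation}
In a plane at distance $Z$ below the center, put $a_Z=\sqrt{Z^2-R^2}$. The last two terms in the bracket have the Fourier transform $\pi G[K_1(Ga_Z)/a_Z-K_1(GZ)/Z]$, which is positive. Keeping only the first term,
\begin{equation}
|\Phi_m(0)|\geq\chi\,\Bigl|\frac{\sin\pi mf}{\pi m}\Bigr|\int_L^{L+h}dZ\,\frac{R^3G_m^2}{4a_Z^2}\,K_2(|G_m|a_Z).
\end{equation}
Because $a_L=a$, the integral equals $e^{-|G_m|a}$ up to powers.

The parameter that governs the averaging of the profile is thus $2\pi a/D$. For $R\ll d$ we have $a\simeq d$, as for an atom \cite{Dalvit}, while $a\simeq\sqrt{2Rd}$ for a large sphere. The parameter is about $3$ for the sphere with $R=500\,$nm, $d=200\,$nm and $D=1\,\mu$m of Ref.~\cite{Messina}, where a clear modulation was found. It is about $21$ for the sphere with $R=5\,\mu$m and $d=D=1\,\mu$m of the same work. For the radius and periods of Ref.~\cite{Intravaia} ($R=151.7\,\mu$m, $D\leq800\,$nm) it exceeds $60$ whenever $d\geq200\,$nm.

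\section{Conclusions}\label{SecConcl}

We have extended the sphere-grating problem to the large radii used in experiments. The curvature correction at nonzero Matsubara frequencies is expressed through plane-grating quantities, and the wire grid shows that it can be parametrically larger than for a mirror. The lateral force obeys an exact bound whose decay length $\sqrt{d(2R+d)}$ is independent of the materials and of the profile.

Two tasks remain. The correction to the static term \eqref{static} is still unknown. We have also not evaluated Eq.~\eqref{gradient}, or the constant in its remainder, for the gratings of Ref.~\cite{Intravaia}, so we do not claim to resolve the discrepancy reported there.

\appendix*
\section{}

\subsection{Bounds on the reflection operators}\label{AppPos}

The argument is a form of reflection positivity \cite{Kenneth,Bachas}. Let $\mathcal{P}$ be a polarization field supported in $z<0$, and let $\tilde{\mathcal{P}}$ be its mirror image. The Cauchy-Schwarz inequality for the positive, mirror-symmetric operator $\mathcal{G}$ gives
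\begin{equation}
\|\mathcal{A}_-^\dagger\mathcal{P}\|^2=(\tilde{\mathcal{P}},\mathcal{G}\mathcal{P})\leq(\mathcal{P},\mathcal{G}\mathcal{P}).
\end{equation}
The variational formula for the inverse of a positive operator then yields
\begin{equation}
(\bm\varphi,\Gamma\bm\varphi)=\sup_{\mathcal{P}}\bigl[2\,\mathrm{Re}\,(\mathcal{A}_-^\dagger\mathcal{P},\bm\varphi)-(\mathcal{P},(\chi^{-1}+\mathcal{G})\mathcal{P})\bigr]\leq\|\bm\varphi\|^2,
\end{equation}
where $\mathcal{P}$ is supported in the grating. The same argument about the plane $z=d$ gives $S\leq e^{-2\kappa d}$. This proves Eq.~\eqref{pos}, which extends to perfect conductors as $\chi\to\infty$. Moreover $S$ is of trace class, since its diagonal kernel decays as $e^{-2\kappa d}$ up to powers.

At fixed Bloch vector, $\Gamma(\bq)=\mathcal{A}_-(\bq)^\dagger T_G(\bq)\mathcal{A}_-(\bq)$. The operator $\mathcal{G}(\bq)$ multiplies by $(\xi^2+\bK\bK^T)/(\xi^2+\bK^2)$ at the real wavevectors $\bK=(\bq+G_m\hat\bx,K_z)$. Its $\bq$ derivatives of order $j$ have norm $O(\xi^{-j})$, and so do those of $\mathcal{A}_-(\bq)$, by homogeneity in $(\xi,\bk)$. Together with $\partial T_G=-T_G(\partial\mathcal{G})T_G$ and $\|T_G\|\leq\sup\chi$, this bounds all derivatives of $\Gamma(\bq)$ for $\xi\geq\xi_1$.

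\subsection{Imaginary displacement of the sphere}\label{AppLat}

Displaying the position of the center, we have
\begin{gather}
S_{x_S,L}(\bk,\bk')=\frac{\xi^2}{2\sqrt{\kappa\kappa'}}\,e^{-ip_xx_S-\nu L}\,\Sigma(\bk,\bk'),\label{Scenter}\\
\Sigma(\bk,\bk')=\int d^3\mathbf{r}\,d^3\mathbf{r}'\,e^{-i\bar\bK\cdot\mathbf{r}}\,\bar{\mathsf{e}}(\bk)^T\,T_0(\mathbf{r},\mathbf{r}')\,\mathsf{e}(\bk')\,e^{i\bK'\cdot\mathbf{r}'},
\end{gather}
where $T_0$ is the operator $T_S$ for a sphere centered at the origin. The last expression is an entire function of $\bar\bK$, $\bar{\mathsf{e}}(\bk)$, $\bK'$ and $\mathsf{e}(\bk')$, invariant under a common real rotation. By analyticity in the angle it is also invariant under
\begin{equation}
\Lambda_\eta(v_x,v_y,v_z)=(v_x\cosh\eta-iv_z\sinh\eta,\ v_y,\ iv_x\sinh\eta+v_z\cosh\eta),\qquad\eta\in\mathbb{R}.
\end{equation}

This map sends $(\bk,i\kappa)$ to $(\bk_\eta,i\kappa_\eta)$, where $\kappa_\eta=\kappa\cosh\eta+k_x\sinh\eta$. It acts as a Lorentz boost and so preserves $d^2\bk/\kappa$. It also preserves bilinear products and the set of vectors with real $x,y$ components and imaginary $z$ component. Hence $\Lambda_\eta\mathsf{e}(\bk)=\mathsf{e}(\bk_\eta)\Omega_\eta(\bk)$ with $\Omega_\eta$ real and orthogonal, and
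\begin{equation}
(\mathcal{U}_\eta\bm\varphi)(\bk)=\sqrt{\kappa_\eta/\kappa}\ \Omega_\eta(\bk)^T\bm\varphi(\bk_\eta)
\end{equation}
defines a unitary operator. Since $\bar\Lambda_\eta=\Lambda_{-\eta}$, the invariance reads
\begin{equation}
\Sigma(\bk,\bk')=\Omega_{-\eta}(\bk)^T\,\Sigma(\bk_{-\eta},\bk'_\eta)\,\Omega_\eta(\bk').
\end{equation}

Now set $x_S=iY$ in Eq.~\eqref{Scenter}, and write $L=L'\cosh\eta$ and $Y=L'\sinh\eta$. The exponent becomes $-L'(\kappa_{-\eta}+\kappa'_\eta)$. We obtain the exact identity
\begin{equation}\label{identity}
S_{iY,L}=\mathcal{U}_{-\eta}\,S_{0,L'}\,\mathcal{U}_\eta^\dagger,\qquad L'=\sqrt{L^2-Y^2}.
\end{equation}
For $|Y|<a$ we have $L'>R$, so $S_{0,L'}$ describes a real sphere at distance $d_Y>0$. A real part of $x_S$ adds only unitary factors. The singular values of $S_{x+iY,L}$ are therefore the eigenvalues of $S_{0,L'}$, which are summable and at most $e^{-2\xi d_Y}$.

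The matrix elements of $S_{x_S,L}$ between functions of compact support are entire in $x_S$, and its trace norm is locally bounded in the strip $|\mathrm{Im}\,x_S|<a$. It is thus holomorphic there as a trace-class operator, and $\Phi$ is holomorphic too. H\"older's inequality for Schatten norms and $\|\Gamma\|\leq1$ give
\begin{equation}\label{strip}
|\Phi(x+iY)|\leq\sum_{j\geq1}\frac1j\bigl|\Tr(S_{x+iY,L}\Gamma)^j\bigr|\leq\sum_{j\geq1}\frac1j\Tr S_{0,L'}^j=-\log\det(1-S_{0,L'}).
\end{equation}
The right-hand side is $|\Phi|$ for a perfect mirror at distance $d_Y$.

Shifting the Fourier integral over one period to $\mathrm{Im}\,x_S=\pm Y$ produces the factor $e^{-|G_m|Y}$. The resulting inequality survives the limit $\xi\to0$, and summing over frequencies proves Eq.~\eqref{lateral}. An imaginary part of $d$ also multiplies $S$ by unitary factors, so the bound holds for complex $d$, with $\mathrm{Re}\,d$ on the right.

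\subsection{Sphere reflection matrix at large radius}\label{AppMie}

Mie scattering is diagonal in the polarizations parallel and perpendicular to the scattering plane. In our normalization the kernel of the centered sphere is $2\pi/(\xi\sqrt{\kappa\kappa'})$ times the Mie amplitude \cite{Bohren,Henning19}. At $\bk$ the parallel polarization points along
\begin{equation}
\xi\,\mathsf{e}(\bk)^\dagger\bK'=\xi\bk'+\Bigl(\kappa'+\frac{\bk\cdot\bk'}{\kappa+\xi}\Bigr)\bk.
\end{equation}
In complex notation this is a positive multiple of $(w+w')(1+w\bar w')$, so its direction is $\mathsf{O}(\theta)\mathbf{n}$. At $\bk'$ the direction is $\mathsf{O}(-\theta)\mathbf{n}$. This gives Eqs.~\eqref{Skernel} and \eqref{rho}.

The cosine of the scattering angle is $-\mu$, with
\begin{equation}
\mu=\frac{Q^2}{2\xi^2}-1=1+\frac{2|w+w'|^2}{(1-|w|^2)(1-|w'|^2)}.
\end{equation}
The two amplitudes coincide at $\mu=1$, so $\rho$, $\rho^{(0)}$ and $\rho^{(1)}$ are smooth where $\mathbf{n}$ is undefined.

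With $\psi_\ell=\sqrt{\pi\xi R/2}\,I_{\ell+1/2}(\xi R)$, the Mie series reads
\begin{gather}
\tfrac12\xi Re^{RQ}\rho_\alpha=\sum_{\ell\geq1}(2\ell+1)\psi_\ell^2\Bigl[g_\alpha P_\ell(\mu)+(g_{\bar\alpha}-\mu g_\alpha)\frac{P_\ell'(\mu)}{\ell(\ell+1)}\Bigr],\label{series}\\
g_\TE=\frac{W_++W_-}{\xi}\,\frac{W_1-W_+}{W_1+W_-},\qquad g_\TM=\frac{W_++W_-}{\xi}\,\frac{\varepsilon W_+-W_1}{\varepsilon W_-+W_1}.
\end{gather}
Here $W_+$ and $-W_-$ are the logarithmic derivatives at $\varrho=R$ of the regular and decaying solutions of $y''=[\xi^2+\ell(\ell+1)/\varrho^2]y$. The quantity $W_1$ is $W_+$ with $\xi^2$ replaced by $\varepsilon\xi^2$.

Put $t=\ell(\ell+1)/R^2$ and $\kappa^2=\xi^2+t$. The Liouville-Green expansion \cite{Olver} gives, uniformly in $\ell\geq1$ and $\xi\geq\xi_1$,
\begin{equation}
W_\pm=\kappa\pm\frac{t}{2R\kappa^2}+O(R^{-2}),\qquad W_1=\kappa_1+\frac{t}{2R\kappa_1^2}+O(R^{-2}).
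\end{equation}
It follows that $g_\alpha=(2\kappa/\xi)(r_\alpha+c_\alpha/R)+O(R^{-2})$, with $c_\alpha$ as in Eq.~\eqref{calpha}. The coefficients of $g_\alpha$ and $g_{\bar\alpha}$ in the bracket of Eq.~\eqref{series} are nonnegative and add up to at most $P_\ell$. The remainder therefore contributes $O(R^{-2})\mathcal{Z}$, where by Gegenbauer's addition theorem
\begin{equation}
\mathcal{Z}=\sum_{\ell\geq0}(2\ell+1)\psi_\ell^2P_\ell(\mu)=\xi^2R\,\frac{\sinh RQ}{Q}.
\end{equation}

We may thus treat $g_\alpha$ as the smooth function $(2\kappa/\xi)(r_\alpha+c_\alpha/R)$ of $t$. Its value $g_0$ at $t=0$ is the same for both polarizations, and we write $g_\alpha=g_0+t\tilde g_\alpha$. Let $\{g\}$ denote the sum $\mathcal{Z}$ with $g(t)$ inserted. The part containing $g_0$ is summed with $(\mu^2-1)P_\ell'=\ell(\ell+1)\int_1^\mu P_\ell$, and Eq.~\eqref{series} becomes
\begin{equation}\label{series2}
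\{g_\alpha\}-g_0\,\frac{\cosh RQ-1}{\mu+1}+\frac{\partial_\mu\{\tilde g_{\bar\alpha}\}-\mu\,\partial_\mu\{\tilde g_\alpha\}}{R^2}.
\end{equation}

The ratio $\{g\}/\mathcal{Z}$ is an average with positive weights, and its moments are explicit. Put $\bar\kappa=Q/2$ and $\bar k^2=\bar\kappa^2-\xi^2$. By Legendre's equation, inserting $t$ amounts to applying $(4R^2\bar\kappa)^{-1}\partial_{\bar\kappa}\,\bar\kappa\bar k^2\,\partial_{\bar\kappa}$. Up to exponentially small terms $\mathcal{Z}\propto e^{2R\bar\kappa}/\bar\kappa$, so
\begin{equation}
\frac{\{t-\bar k^2\}}{\mathcal{Z}}=\frac{\bar\kappa^2+\xi^2}{2\bar\kappa R}+O(R^{-2}),\qquad
\frac{\{(t-\bar k^2)^2\}}{\mathcal{Z}}=\frac{2\bar\kappa\bar k^2}{R}+O(R^{-2}).
\end{equation}
The third and fourth moments are $O(R^{-2})$. Indeed, each insertion of $t-\bar k^2$ either costs a power of $1/R$ or produces a factor that vanishes at the point of evaluation. Each such factor must be differentiated, and each derivative comes with a power of $1/R$.

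Taylor's formula with fourth-order remainder now gives
\begin{equation}
\frac{\{g\}}{\mathcal{Z}}=g+\frac1R\Bigl[\frac{\bar k^2}{4\bar\kappa}\partial_{\bar\kappa}^2g+\frac{\xi^2}{2\bar\kappa^2}\partial_{\bar\kappa}g\Bigr]+O(R^{-2}),
\end{equation}
with $g$ evaluated at $t=\bar k^2$. The same argument with the positive weights $P_\ell'$ gives $\partial_\mu\{\tilde g\}=(\xi^2R/2\bar\kappa)\mathcal{Z}\,[\tilde g+O(1/R)]$. The last two terms of Eq.~\eqref{series2} then combine into $\mathcal{Z}\,\xi^2(g_{\bar\alpha}-\mu g_\alpha)/(2\bar\kappa\bar k^2R)$, up to $O(R^{-2})\mathcal{Z}$. All constants are polynomially bounded in $\bar\kappa$ for $\xi\geq\xi_1$. Using $\xi^2\mu=\xi^2+2\bar k^2$, we arrive at Eqs.~\eqref{Mie} and \eqref{r1}.

\subsection{Existence of the expansion and remainder estimate}\label{AppExp}

We first remove the dependence on $x_S$. Take $Y=a/2$ in Eq.~\eqref{strip}, so that $d_Y\geq3d/4$. The right-hand side is at most $\Tr S_{0,L'}/(1-e^{-2\xi d_Y})$, which is $O(Re^{-\xi d})$ by Eqs.~\eqref{Skernel} and \eqref{Mie}. Thus $\F_>$ differs from its average over $x_S$ by $O(Re^{-\pi a/D})$.

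To express the average $\bar\Phi$, consider functions of $\bq\in\mathbb{R}^2$ with values in the space of orders and polarizations. Let $\bS$ have the kernel $S(\bq,\bq')$ at $x_S=0$, diagonal in $m$. Let $\bG$ multiply by $\Gamma(\bq)$, and put $\tau(M)=\langle M(\bq,\bq)\rangle$. In the variables $\bk=\bq+G_m\hat\bx$ and $m$, the operator $\bS$ is $S\otimes1$, while $\bG$ commutes with shifts of $m$. A Fourier series in $m$ decomposes $\bG$ into all the translates of the grating, and $\tau$ into the average of their traces. Hence $\bS$ and $\bG$ obey Eq.~\eqref{pos}, and
\begin{equation}\label{average}
\bar\Phi=-\sum_{j\geq1}\frac{\tau[(\bS\bG)^j]}{j}=-\int_0^1d\lambda\,\tau(\bS\mathbf{N}),\qquad \mathbf{N}=\bG(1-\lambda\bS\bG)^{-1}.
\end{equation}

We approximate $\mathbf{N}$ by the usual parametrix construction of the Weyl calculus \cite{Dimassi}, with small parameter $\delta=R^{-1/2}$. To a matrix function $\sigma(\mathbf{X},\bq)$ we associate the kernel
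\begin{equation}
\Op(\sigma)(\bq_+,\bq_-)=\int d^2\bx\,e^{-i\bp\cdot\bx}\sigma(\delta\bx,\bq)=R\,\hat\sigma(\bP,\bq),\qquad\bP=\bp/\delta.
\end{equation}
We call $\sigma$ regular if it and all its derivatives decay in norm faster than any power of $|\mathbf{X}|$, uniformly in $\bq$ and $\xi\geq\xi_1$. Schur's test gives $\|\Op(\sigma)\|\leq\int d^2\bP\,(2\pi)^{-2}\sup_\bq\|\hat\sigma\|$. The product $\Op(\sigma)\Op(\sigma')$ corresponds to the Fourier transform
\begin{equation}
\int\frac{d^2\bP'}{(2\pi)^2}\,\hat\sigma\bigl(\bP',\bq+\tfrac\delta2(\bP-\bP')\bigr)\,\hat\sigma'\bigl(\bP-\bP',\bq-\tfrac\delta2\bP'\bigr).
\end{equation}
Taylor's formula expands this in powers of $\delta$, with regular coefficients and remainder. The leading term is $\sigma\sigma'$, and the term of order $\delta^i$ contains $i$ derivatives in $\mathbf{X}$. The same holds if one factor is $\Gamma(\bq)$, whose derivatives are bounded.

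Next we expand the kernel \eqref{Skernel} in $\delta$, at fixed $\bP$ and fixed midpoint $\bk$. Its exponent is $-P^2/(\nu+Q)-\nu d$. Since $Q\leq\nu$ and $\nu\geq2\kappa(\bk)$, we have for every $\delta$
\begin{equation}
\frac{P^2}{\nu+Q}+\nu d\geq\sqrt d\,P+\kappa(\bk)\,d.
\end{equation}
Derivatives in $\delta$ produce only polynomially bounded factors. Together with Eq.~\eqref{Mie}, this gives
\begin{equation}\label{Sexp}
\bS=\sum_{i=0}^3\delta^i\Op(\sigma_i)+\bS_{\rm rem},\qquad\sigma_0=r\,e^{-2\kappa d-\kappa X^2}.
\end{equation}
Each $\sigma_i$ is a Gaussian times a polynomial of parity $(-1)^i$ in $\mathbf{X}$, and is regular. The kernel of $\bS_{\rm rem}$ is at most $R\delta^4e^{-\sqrt dP-\kappa d}$ times a polynomial, so $\|\bS_{\rm rem}\|=O(\delta^4)$.

For $|\lambda|\leq1$, both $1-\lambda\sigma_0\Gamma$ and $1-\lambda\bS\bG$ have inverses of norm at most $(1-e^{-2\xi_1d})^{-1}$. The first bound lets us solve
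\begin{equation}
\Op(\tilde N)(1-\lambda\bS\bG)=\bG+O(\delta^4),\qquad \tilde N=\sum_{i=0}^3\delta^i\tilde N_i,
\end{equation}
order by order, starting from $\tilde N_0=\Gamma(1-\lambda\sigma_0\Gamma)^{-1}$. The function $\tilde N-\Gamma$ is regular, and $\tilde N_i$ has parity $(-1)^i$. The second bound then gives $\|\mathbf{N}-\Op(\tilde N)\|=O(\delta^4)$.

Since $\tau(|\bS|)=\Tr S=O(Re^{-\xi d})$, replacing $\mathbf{N}$ by $\Op(\tilde N)$ in Eq.~\eqref{average} costs $O(e^{-\xi d}/R)$. By its kernel bound, $\bS_{\rm rem}$ then contributes $O(e^{-\xi d/2}/R)$. The remaining terms are exactly $R\,\delta^{i+l}\int d^2\mathbf{X}\,\langle\sigma_i\tilde N_l\rangle$, and they vanish by parity when $i+l$ is odd. Therefore
\begin{equation}\label{exist}
\bar\Phi=R\,\Phi^{(0)}+\Phi^{(1)}+O(e^{-\xi d/2}/R),
\end{equation}
and the remainders are summable over $n\geq1$. These estimates hold locally uniformly for complex $d$ with $\mathrm{Re}\,d>0$, with $\mathrm{Re}\,d$ in the bounds. Cauchy's formula then justifies differentiation in $d$.

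\subsection{Evaluation of the coefficients}\label{AppCoef}

The expansion above is uniform and analytic for $|\lambda|\leq1$, so its coefficients can be computed one round trip at a time.

Up to an exponentially small term, $(2\pi R/Q)e^{-R(\nu-Q)}$ is the integral of $e^{-i\bp\cdot\bx-\nu H}$ over the surface of the sphere, where $H$ is the height above its lowest point. Put $u=|\bx|^2/2R$ and $z=d+u$. Then $H=u+u^2/2R+\dots$, and the area element is $(1+u/R+\dots)d^2\bx$. Through order $\delta^2$, Eq.~\eqref{Sexp} is therefore equivalent to
\begin{equation}\label{local}
S(\bk,\bk')\simeq\int d^2\bx\,e^{-i\bp\cdot\bx}\Bigl[\frac{V(\bk,\bk')}{\nu}+\frac{(u-\kappa u^2)s_z+r^{(1)}e^{-2\kappa z}}{R}\Bigr].
\end{equation}

The second term in the bracket enters $\bar\Phi$ only linearly, paired with $-N_z$. We use $\int d^2\bx=2\pi R\int du$ and $E'=\langle2\kappa s_zN_z\rangle$, and integrate the $u^2$ term by parts. The contribution to $\Phi^{(1)}$ is
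\begin{equation}\label{part1}
2\pi\int_0^\infty du\,\bigl[-u\langle s_zN_z\rangle-uE(z)+B(z)\bigr].
\end{equation}

For the first term in the bracket, $j$ round trips give
\begin{equation}
\int\prod_{i=1}^jd^2\bx_i\int\prod_{i=1}^{j-1}\frac{d^2\bp_i}{(2\pi)^2}\,e^{-i\sum_i\bp_i\cdot\bx_i}\,\Xi(\bp_1,\dots,\bp_j;z_1,\dots,z_j),\qquad\sum_{i=1}^j\bp_i=0.
\end{equation}
Here $\Xi$ is $\langle\cdot\rangle$ applied to the product of $j$ factors $(V/\nu)\Gamma$. The $i$th factor transfers the momentum $\bp_i$ at the height $z_i=d+|\bx_i|^2/2R$. Expanding in $\delta$ amounts to expanding $\Xi$ in the $\bp_i$. Each $\bp_i$ becomes $-i\nabla_{\bx_i}$, after which all the $\bx_i$ are set equal to $\bx$.

At zeroth order $V/\nu=s_z$, and the sum over $j$ gives $R\,\Phi^{(0)}=2\pi R\int_d^\infty E\,dz$. The first order is odd in $\bx$ and drops out.

At second order, the constraint $\sum_i\bp_i=0$ lets us write the quadratic part of $\Xi$ as $\sum_{i<l}\bp_i\cdot C_{il}\,\bp_l$. Then $-\bp\cdot C_{il}\,\bp$ is the quadratic part of $\Xi$ when $\bp_i=-\bp_l=\bp$ and all other transfers vanish. The pair $(i,l)$ contributes $-R^{-2}\partial_{z_i}\partial_{z_l}\,\bx\cdot C_{il}\,\bx$, which is that quadratic part differentiated in $z_i$ and $z_l$ and evaluated at $\bp=\bx/R$.

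The two derivatives turn the marked factors $V/\nu$ into $-V$. We now sum over pairs and over $j$ with weight $-1/j$. Cyclicity cancels $1/j$ and leaves a factor $-1/2$. The unmarked factors form two geometric series, $N_z(\bq_+)$ and $N_z(\bq_-)$. The total is the quadratic part of $J(\bp,z)$ in Eq.~\eqref{J} at $\bp=\bx/R$. Its angular average is $(u/2R)\nabla_\bp^2J|_{\bp=0}$, so it contributes
\begin{equation}\label{part2}
2\pi\int_0^\infty du\,u\,\tfrac12\nabla_\bp^2J(\bp,z)\big|_{\bp=0}.
\end{equation}
Equations~\eqref{exist}, \eqref{part1} and \eqref{part2} prove Eqs.~\eqref{main}--\eqref{gradient}.

\subsection{Zero frequency}\label{AppZero}

At $\xi=0$ a Drude sphere reflects only TM waves, with kernel $2\pi Re^{-\nu L}(\cosh RQ-1)/\sqrt{kk'}$ at $x_S=0$ \cite{Spreng}. Omitting the $-1$ adds a positive operator of rank one and gives the grounded sphere. Its eigenvalues are $e^{-(2\ell+1)\gamma}$ with multiplicity $2\ell+1$, where $\ell\geq0$ and $\cosh\gamma=L/R$ \cite{BimonteEmig}. For $R\geq d$ it follows that
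\begin{equation}\label{dom}
0\leq\tau[(\bS\bG)^j]\leq\Tr S^j\leq\frac{\cosh j\gamma}{2\sinh^2j\gamma}\leq\mathrm{const}\,\frac{R}{d\,j^2}.
\end{equation}
The mirror energy is thus $O(R)$, and Eq.~\eqref{strip} again removes the dependence on $x_S$. By dominated convergence, it remains to find the limit of $\tau[(\bS\bG)^j]/R$ at fixed $j$.

Let $\tilde\Gamma$ be obtained by mollifying $\Gamma$ in $\bq$ and multiplying on both sides by a smooth cutoff that vanishes near $\bk=0$. Then $0\leq\tilde\Gamma\leq1$, and $\tilde\Gamma(\bq)\to\Gamma(\bq)$ strongly for almost every $\bq$ as the regularization is removed. Telescoping and the Cauchy-Schwarz inequality give
\begin{equation}
\bigl|\tau[(\bS\bG)^j]-\tau[(\bS\tilde{\bG})^j]\bigr|\leq j\,\bigl\{\tau(\bS)\,\tau[\bS(\bG-\tilde{\bG})^2]\bigr\}^{1/2}.
\end{equation}
The right-hand side involves only $S(\bk,\bk)\leq\pi Re^{-2kd}/k$. Divided by $R$, it tends to zero with the regularization, uniformly in $R$.

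For $\tilde\Gamma$ only wavevectors away from the origin occur. The leading order of Appendix~\ref{AppExp} therefore applies and gives the limit $2\pi\int_d^\infty dz\,\langle(s_z\tilde\Gamma)^j\rangle$. Removing the regularization and summing over $j$ with the help of Eq.~\eqref{dom} proves Eq.~\eqref{static}.

\begin{thebibliography}{99}
\bibitem{Chan} H. B. Chan \emph{et al.}, Phys. Rev. Lett. \textbf{101}, 030401 (2008).
\bibitem{Intravaia} F. Intravaia \emph{et al.}, Nat. Commun. \textbf{4}, 2515 (2013); arXiv:1202.6356.
\bibitem{Dalvit} D. A. R. Dalvit, P. A. Maia Neto, A. Lambrecht, and S. Reynaud, Phys. Rev. Lett. \textbf{100}, 040405 (2008); see also arXiv:0710.5249.
\bibitem{Spreng} B. Spreng, M. Hartmann, V. Henning, P. A. Maia Neto, and G.-L. Ingold, Phys. Rev. A \textbf{97}, 062504 (2018); arXiv:1803.02254.
\bibitem{Teo11} L. P. Teo, M. Bordag, and V. Nikolaev, Phys. Rev. D \textbf{84}, 125037 (2011).
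\bibitem{Teo13} L. P. Teo, Phys. Rev. D \textbf{88}, 045019 (2013).
\bibitem{Fosco} C. D. Fosco, F. C. Lombardo, and F. D. Mazzitelli, Phys. Rev. D \textbf{84}, 105031 (2011); for a review see arXiv:2402.17864.
\bibitem{Bimonte12} G. Bimonte, T. Emig, R. L. Jaffe, and M. Kardar, EPL \textbf{97}, 50001 (2012); G. Bimonte, T. Emig, and M. Kardar, Appl. Phys. Lett. \textbf{100}, 074110 (2012).
\bibitem{Henning19} V. Henning, B. Spreng, M. Hartmann, G.-L. Ingold, and P. A. Maia Neto, J. Opt. Soc. Am. B \textbf{36}, C77 (2019); arXiv:1811.12856.
\bibitem{Messina} R. Messina, P. A. Maia Neto, B. Guizal, and M. Antezza, Phys. Rev. A \textbf{92}, 062504 (2015); arXiv:1510.06538.
\bibitem{Bao} F. Bao and K. Shi, arXiv:1807.05493.
\bibitem{Kenneth} O. Kenneth and I. Klich, Phys. Rev. Lett. \textbf{97}, 160401 (2006); Phys. Rev. B \textbf{78}, 014103 (2008).
\bibitem{Bachas} C. P. Bachas, J. Phys. A \textbf{40}, 9089 (2007).
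\bibitem{Nussenzveig} H. M. Nussenzveig, J. Math. Phys. \textbf{10}, 82 (1969).
\bibitem{Bimonte17} G. Bimonte, EPL \textbf{118}, 20002 (2017).
\bibitem{Henning21} V. Henning, B. Spreng, P. A. Maia Neto, and G.-L. Ingold, Universe \textbf{7}, 129 (2021); arXiv:2103.13927.
\bibitem{BimonteEmig} G. Bimonte and T. Emig, Phys. Rev. Lett. \textbf{109}, 160403 (2012).
\bibitem{Bohren} C. F. Bohren and D. R. Huffman, \emph{Absorption and Scattering of Light by Small Particles} (Wiley, New York, 1983).
\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions} (Academic Press, New York, 1974), Chaps.~6 and 10.
\bibitem{Dimassi} M. Dimassi and J. Sj\"ostrand, \emph{Spectral Asymptotics in the Semi-Classical Limit} (Cambridge University Press, Cambridge, 1999).
\end{thebibliography}

\end{document}
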